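\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}

\title[One and a half generation]{One and a half generation of divergence-free and Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lie algebra of divergence-free polynomial vector fields on an affine space of dimension at least two is $1.5$-generated, which answers a question of Beldiev and Pogudin. Moreover, one locally nilpotent field generates this algebra together with any of its nonzero elements of degree below a given bound. The same holds for Hamiltonian vector fields and for the Weyl algebra modulo its center. We also find all elements that have a locally nilpotent generating partner in the Lie algebra of all vector fields and in that of contact vector fields.
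\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a Lie algebra over a field $\KK$. Throughout, $\KK$ is an arbitrary field of characteristic zero. We write $\Lie(X,Y)$ for the subalgebra generated by $X,Y\in L$, and call $Y$ a \emph{partner} of $X$ in $L$ if $\Lie(X,Y)=L$. The algebra $L$ is \emph{$1.5$-generated} if each of its nonzero elements has a partner. Our goal is to establish this property, in a strong form, for several classical simple Lie algebras of infinite dimension.

Finite-dimensional complex simple Lie algebras are $1.5$-generated by a theorem of Ionescu~\cite{Io}; see Bois~\cite{Bo} for other characteristics. The analogous statement for finite simple groups is due to Guralnick and Kantor~\cite{GK}.

In infinite dimension the first examples to consider are the four Cartan series: general, divergence-free, Hamiltonian and contact polynomial vector fields. Let $n\ge2$ and let $W_n$ be the Lie algebra of derivations of $\KK[x_1,\dots,x_n]$. Denote by $S_n$ and $S_n^c$ the subalgebras of fields with zero and with constant divergence. Andrist~\cite{An} showed that over $\CC$ each of the algebras $W_n$ and $S_n$ is generated by three complete fields. Beldiev and Pogudin~\cite{BP} found two complete generators of $W_n$ and obtained the following result.

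\begin{TheoremA}
The Lie algebra $S_n^c$ is $1.5$-generated.
\end{TheoremA}

They ask whether the same is true for $W_n$ and for $S_n$; see~\cite[Problem~1]{BP}. We answer the question on $S_n$ in the affirmative, and prove more. For every $d$ there is a polynomial coordinate system $y_1,\dots,y_n$ such that
\[
\Lie\bigl(X,\partial/\partial y_1\bigr)=S_n
\quad\text{for all nonzero } X\in S_n \text{ of degree at most } d .
\]
So the partner can be taken conjugate to a constant field, and a single partner serves any given finite-dimensional subspace. The question on $W_n$ is answered here only in part: we find partners for the fields of non-constant divergence, and these are exactly the fields that have a locally nilpotent partner.

The idea is to pass to coordinates in which the leading term of $X$ is a root vector $y_1^D\,\partial/\partial y_n$. Repeated brackets with $\partial/\partial y_1$ then erase all other terms. We do this twice, with two opposite triangular changes of coordinates. The substitutions refine the one in Nagata's proof of the Noether normalization lemma~\cite[\S14]{Na}. Extraction of root derivations as leading terms was used for automorphism groups by Arzhantsev, Kuyumzhiyan and Zaidenberg~\cite{AKZ}, and generation of $S_n$ by shear fields goes back to Anders\'en~\cite{And}.

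The text is organized as follows. Section~\ref{sec1} fixes notation and lists the subalgebras that lie above the algebras of interest. In Section~\ref{sec2} we construct the changes of coordinates. Divergence-free fields are treated in Section~\ref{sec3}, where the main result is Theorem~\ref{thS}. Section~\ref{sec4} contains its counterparts for Hamiltonian and contact fields (Theorem~\ref{thK}) and for the Weyl algebra (Theorem~\ref{thA}). Some consequences are collected in Section~\ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{Vector fields}
A \emph{coordinate system} is a tuple of $n$ generators of the algebra $\KK[x]=\KK[x_1,\dots,x_n]$. We put $\partial_i=\partial/\partial x_i$. The divergence $\Div X=\sum\partial_iX(x_i)$ is the same in all coordinate systems, since the Jacobians are constant. The degree and the homogeneous components of a field are those of its coefficients.

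The homogeneous fields of degree $k$ in $S_n$ form the kernel of the contraction $S^kV^*\otimes V\to S^{k-1}V^*$, where $V=\KK^n$. By the Pieri rule this kernel is an irreducible module over the algebra $\mathfrak{sl}_n$ of linear fields in $S_n$.

\begin{Lemma}\label{overS}
Let $A\subseteq W_n$ be a subalgebra containing $S_n$. Then $A$ is one of $S_n$, $S_n^c$, $W_n$.
\end{Lemma}

\begin{proof}
For $X\in S_n$ we have $\Div[X,Y]=X(\Div Y)$. So $A$ is the preimage of the $S_n$-stable subspace $U=\Div A$ of $\KK[x]$. Suppose that $U\not\subseteq\KK$. Taking partial derivatives, we find in $U$ a polynomial of degree one, and we may assume that it is $x_1$. As $n\ge2$, every polynomial equals $X(x_1)$ for some $X\in S_n$. Hence $U=\KK[x]$.
\end{proof}

\subsection{Poisson and contact brackets}
Let $m\ge1$ and let $\cP_m=\KK[p_1,q_1,\dots,p_m,q_m]$ with the bracket
\[
\{F,G\}=\sum_i\bigl(F_{p_i}G_{q_i}-F_{q_i}G_{p_i}\bigr).
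\]
The Lie algebra of Hamiltonian fields is $H_{2m}=\cP_m/\KK$. Let $\varepsilon=\sum(p_i\partial_{p_i}+q_i\partial_{q_i})$. The contact algebra is $\cK_m=\cP_m[z]$ with the bracket
\begin{equation}\label{bracket}
[F,G]=\{F,G\}+(2F-\varepsilon F)G_z-F_z(2G-\varepsilon G).
\end{equation}
It contains $\cP_m$ and $\cP_m\oplus\KK z$ as subalgebras. If $z$ has weight $2$ and the other variables have weight $1$, then the bracket has weight $-2$.

Consider the form $\theta=dz+\sum(p_i\,dq_i-q_i\,dp_i)$. The map
\[
F\mapsto X_F=\{F,\cdot\}+(2F-\varepsilon F)\partial_z+F_z\,\varepsilon
\]
is an isomorphism of $\cK_m$ onto the Lie algebra of fields that preserve $\theta$ up to a factor, and its inverse is $X\mapsto\theta(X)/2$; see, e.g.,~\cite[Chapter~1]{Fu}. We call a coordinate system $Z,P_i,Q_i$ \emph{canonical} if the $P_i,Q_i$ generate the ring $\cP_m$ and $\theta=dZ+\sum(P_i\,dQ_i-Q_i\,dP_i)$. Since the bracket is determined by $\theta$, formula~\eqref{bracket} is valid in every canonical system.

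\begin{Lemma}\label{overP}
Let $A\subseteq\cK_m$ be a subalgebra containing $\cP_m$ and an element $F$ with non-constant $F_z$. Then $A=\cK_m$.
\end{Lemma}

\begin{proof}
For $f,g\in\cP_m$ we have $[g,zf]\equiv z\{g,f\}$ modulo $\cP_m$. Thus $I=\{f\in\cP_m\mid zf\in A\}$ is a Lie ideal of $\cP_m$.

We claim that $I\not\subseteq\KK$. Apply powers of $\ad 1=2\partial_z$ to $F$. This gives either a non-constant element of $I$, or an element $z^2+zg\in A$ with $g\in\cP_m$. In the second case the brackets with $p_1$ and $q_1$ show that $2p_1+g_{q_1}$ and $2q_1-g_{p_1}$ lie in $I$. If both were constant, then $g_{p_1q_1}$ would equal both $-2$ and $2$. The claim follows.

Taking derivatives, we find $\ell\in I$ of degree one, and so $I\supseteq\{\ell,\cP_m\}=\cP_m$. Finally, $[zf,z^kg]-z^{k+1}\{f,g\}$ has degree at most $k$ in $z$. By induction $z^k\cP_m\subseteq A$ for all $k$.
\end{proof}

\subsection{Nagata's substitution}
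Let a polynomial ring be graded by positive weights of its variables, and let $t$ be a variable of weight one. We write $\delta(f)$ for the degree of $f$. Let us call $f$ \emph{monic} if its top homogeneous component is $ct^{\delta(f)}$ with $c\ne0$. Products of monic polynomials are monic.

\begin{Lemma}\label{nagata}
Let $N\ge2$, and let $v_0,\dots,v_{k-1}$ be monic with $\delta(v_j)=N^j$. If a nonzero polynomial $f$ has degree less than $N$ in each variable, then $f(v_0,\dots,v_{k-1})$ is monic of degree less than $N^k$.
\end{Lemma}

\begin{proof}
The exponents of a monomial of $f$ are the digits, in base $N$, of the degree of its image. So distinct monomials give monic polynomials of distinct degrees.
\end{proof}

\section{Coordinates with a prescribed leading term}\label{sec2}

Fix a finite-dimensional subspace $E\subset W_n$. Choose $d\ge1$ such that the coefficients of all fields in $E$ have degree at most $d$ in each variable. Put
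\[
N=2d+2,\qquad h=\prod_{i=1}^{n-1}(x_i^{d+1}-1).
\]
For a positive integer $R$ consider the coordinate system
\begin{equation}\label{ycoord}
y_1=x_1,\qquad y_i=x_i-x_1^{N^{i-1}}\quad(1<i<n),\qquad y_n=x_n-h^R .
\end{equation}
Note that $\partial/\partial y_n=\partial_n$.

\begin{Proposition}\label{formS}
If $R$ is large enough, then in the coordinates~\eqref{ycoord} the top homogeneous component of every nonzero $X\in E$ has the form $c\,y_1^D\,\partial/\partial y_n$ with $c\ne0$. Here $D\ge1$ unless $X\in\KK\partial_n$.
\end{Proposition}

\begin{proof}
Let $\delta$ be the total degree in $y_1,\dots,y_n$, and let $t=y_1$. Put $B=\KK[x_1,\dots,x_{n-1}]$ and $C=N^{n-1}$. By Lemma~\ref{nagata}, a nonzero element of $B$ of degree less than $N$ in each $x_i$ is monic and has $\delta<C$. This applies to $h$. Take $R$ so large that $M=R\,\delta(h)>3C$. Then $x_n$ is monic and $\delta(x_n)=M$.

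Write
\[
X=\sum_{\beta\ge-1}x_n^\beta\,(\xi_\beta+a_\beta x_n\partial_n),
\]
where $a_\beta\in B$, $\xi_\beta\in B\partial_1+\dots+B\partial_{n-1}$ and $\xi_{-1}=0$. Let $\alpha$ be the largest index of a nonzero summand. If $\alpha=-1$, then $X=a_{-1}\partial_n$ with $a_{-1}$ monic, and we are done.

Let $\alpha\ge0$ and put $\Phi=a_\alpha h-R\,\xi_\alpha(h)$. We claim that $\Phi\ne0$. Otherwise $h$ divides $\xi_\alpha(h)$. Then each factor $h_i=x_i^{d+1}-1$ divides $\xi_\alpha(x_i)\,x_i^d\,h/h_i$, and hence divides $\xi_\alpha(x_i)$. By the choice of $d$ this forces $\xi_\alpha=0$, and then $a_\alpha=0$, a contradiction. The degree of $\Phi$ in each $x_i$ is at most $2d+1$, so $\Phi$ is monic.

The summand with index $\alpha$ contributes to $X(y_n)$ the polynomial
\[
x_n^\alpha\bigl(a_\alpha x_n-Rh^{R-1}\xi_\alpha(h)\bigr)=x_n^\alpha\bigl(h^{R-1}\Phi+a_\alpha y_n\bigr).
\]
We have $\delta(h^{R-1}\Phi)>M-C>2C$ and $\delta(a_\alpha y_n)\le C$. So this contribution is monic of degree greater than $\alpha M+2C$. The other summands contribute to $X(y_n)$ terms of degree at most $\alpha M+C$. For $i<n$ we have $\delta(X(x_i))\le\alpha M+C$, and therefore $\delta(X(y_i))\le\alpha M+2C$. The assertion follows.
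\end{proof}

Now we turn to the contact algebra. Put $t=q_1$, and let a prime denote the derivative in $t$. Given $N\ge2$ and $s\in\KK[t]$, set $a_i=t^{N^{2i-3}}$ and $b_i=t^{N^{2i-2}}$ for $2\le i\le m$, and define
\begin{equation}\label{PQ}
\begin{gathered}
Q_1=q_1,\qquad Q_i=q_i-a_i,\qquad P_i=p_i-b_i\qquad(i\ge2),\\
P_1=p_1-s'-\sum_{i\ge2}(b_i'Q_i-a_i'P_i).
\end{gathered}
\end{equation}
A direct computation gives
\[
\sum p_i\,dq_i=\sum P_i\,dQ_i+d(s+\sigma),\qquad\text{where}\quad
\sigma=\sum_{i\ge2}\Bigl(b_iQ_i+\int_0^tb_ia_i'\Bigr).
\]
Let $u=z-\sum p_iq_i$, so that $\theta=du+2\sum p_i\,dq_i$. We see that the functions~\eqref{PQ} together with
\begin{equation}\label{Z}
Z=u+2s+2\sigma+\sum P_iQ_i
\end{equation}
form a canonical system.

\begin{Proposition}\label{formK}
Let $E\subset\cK_m$ be a subspace whose elements have degree at most $d\ge1$ in each of the variables $u,p_i,q_i$. Take
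\[
N=(2d+1)(d+1),\qquad h=t^{d+1}-1,\qquad s=h^R .
\]
If $R$ is large enough, then in the coordinates~\eqref{PQ},~\eqref{Z} the component of top weight of every nonzero $F\in E$ is $cQ_1^D$ with $c\ne0$. Here $D\ge2$ unless $F\in\KK+\KK q_1$.
\end{Proposition}

\begin{proof}
Let $\delta$ be the weighted degree in the new coordinates, and let $B=\KK[q_1,q_2,p_2,\dots,q_m,p_m]$. The listed generators of $B$ are monic of degrees $1,N,\dots,N^{2m-2}$, so Lemma~\ref{nagata} applies to them. This settles the case $F\in B$.

Otherwise regard $F$ as a polynomial in $u,p_1$ over $B$. Let $F_\alpha(u,p_1)=\sum_jc_ju^jp_1^{\alpha-j}$ be its top form, where $1\le\alpha\le2d$. Then
\[
F_\alpha(-2s,s')=h^{(R-1)\alpha}\,\Phi,\qquad \Phi=F_\alpha(-2h,Rh')\in B .
\]
Let $j$ be the least index with $c_j\ne0$. If $\Phi=0$, then $h$ divides $c_j(h')^{\alpha-j}$. Since $h$ and $h'$ are coprime, $h$ divides $c_j$, which contradicts the choice of $d$. So $\Phi\ne0$. The degree of $\Phi$ in each generator of $B$ is at most $d+2d(d+1)<N$. Thus $F_\alpha(-2s,s')$ is monic of degree at least $\alpha M-2d(d+1)$, where $M=R(d+1)$.

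By~\eqref{PQ} and~\eqref{Z} we have $u=-2s+\rho_1$ and $p_1=s'+\rho_2$, where $\rho_1,\rho_2$ are polynomials in the new coordinates that do not depend on $R$. After expansion, each term of $F-F_\alpha(-2s,s')$ contains at most $\alpha-1$ factors $s$ or $s'$. So this difference has degree at most $(\alpha-1)M+C$, with $C\ge1$ independent of $R$ and $F$. It remains to take $M>C+2d(d+1)$.
\end{proof}

\section{Divergence-free vector fields}\label{sec3}

We need the following well-known fact.

\begin{Lemma}\label{transl}
A unital subalgebra $J$ of a polynomial ring that is stable under all partial derivatives is generated by linear forms.
\end{Lemma}

\begin{proof}
Choose linear coordinates $u_i,w_j$ such that the $u_i$ span the space of linear forms in $J$. Suppose that $f\in J\setminus\KK[u]$ has minimal degree. All partial derivatives of $f$ lie in $\KK[u]$, so $f=g(u)+\sum c_jw_j$ with $c_j\in\KK$. Then $\sum c_jw_j$ is a nonzero linear form in $J$, a contradiction.
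\end{proof}

\begin{Theorem}\label{thS}
Let $n\ge2$ and let $E\subset W_n$ be a finite-dimensional subspace. There is a coordinate system $y_1,\dots,y_n$ such that for $Y=\partial/\partial y_1$ and every nonzero $X\in E$ we have
\[
\Lie(X,Y)=
\begin{cases}
S_n&\text{if }\Div X=0,\\
S_n^c&\text{if }\Div X\text{ is a nonzero constant},\\
W_n&\text{otherwise}.
\end{cases}
\]
In particular, the Lie algebra $S_n$ is $1.5$-generated.
\end{Theorem}

\begin{proof}
\emph{Step 1. The choice of $Y$.}
Replacing $x_1$ by $x_1+x_n^k$ with large $k$, we may assume that $\partial_n\notin E$. Pass to the coordinates given by Proposition~\ref{formS}, interchange the first and the last of them, and denote the result by $x_1,\dots,x_n$ again. Now every nonzero $X\in E$ has the form
\begin{equation}\label{lead}
X=c\,x_n^D\partial_1+(\text{terms of degree less than }D),\qquad c\ne0,\quad D\ge1.
\end{equation}

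Apply Proposition~\ref{formS} once more, starting from these coordinates. From now on $d,N,h,R$ and $y_1,\dots,y_n$ refer to this second application. Put $k=N^{n-2}$ and assume, as we may, that $R\ge k+3$. The field $Y=\partial/\partial y_1$ is
\[
Y=Y_0+Y_0(h^R)\,\partial_n,\qquad\text{where}\quad
Y_0=\partial_1+\sum_{1<i<n}N^{i-1}x_1^{N^{i-1}-1}\partial_i .
\]
Fix a nonzero $X\in E$ and let $A=\Lie(X,Y)$. Since $Y\in S_n$, by Lemma~\ref{overS} it suffices to show that $S_n\subseteq A$.

\smallskip
\emph{Step 2. Fields of degree at most one.}
In the coordinates $y$ the top component of $X$ is $c'y_1^{D'}\partial/\partial y_n$ with $c'\ne0$. So $(\ad Y)^{D'}X=c'D'!\,\partial_n$, and $\partial_n\in A$. Applying $(\ad\partial_n)^D$ and $(\ad\partial_n)^{D-1}$ to~\eqref{lead}, we obtain
\[
\partial_1\in A\qquad\text{and}\qquad T=x_n\partial_1+v\in A
\]
for some constant field $v$.

Let $B=\KK[x_1,\dots,x_{n-1}]$ and $J=\{f\in B\mid f\partial_n\in A\}$. The subspace $J$ contains $1$, and brackets with $\partial_1$ and $Y$ show that it is stable under $\partial_1$ and $Y_0$. For $f,g\in B$ we have
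\begin{gather}
[g\partial_n,T]=g\partial_1-\bigl(x_n\partial_1g+v(g)\bigr)\partial_n,\label{one}\\
[f\partial_n,[g\partial_n,T]]=-\partial_1(fg)\,\partial_n .\notag
\end{gather}
Therefore
\begin{equation}\label{prod}
\partial_1(fg)\in J\qquad\text{for all }f,g\in J.
\end{equation}

\smallskip
\emph{Step 3. The space $J$ contains $x_1$ and $x_1^2$.}
Since $(\ad\partial_1)^kY_0=0$, the field $(\ad\partial_1)^kY$ equals $f_0\partial_n$ with
\[
f_0=\partial_1^kY_0(h^R)\in J.
\]
Grade $B$ by giving $x_i$ the weight $N^{i-1}$. Then $y_i$ is homogeneous of the same weight for $i<n$, and the operators $\partial_1$ and $Y_0$ have weight $-1$. The top component of $h^R$ is the monomial $\mu=(x_1\cdots x_{n-1})^{R(d+1)}$.

The operators $\partial_1$ and $Y_0$ have non-negative integer coefficients. Hence
\begin{equation}\label{pos}
(\partial_1^kY_0\,\nu)(1,\dots,1)\ne0\quad\text{for every monomial $\nu\in B$ divisible by $x_1^{k+1}$}.
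\end{equation}
The point $x=(1,\dots,1)$ has coordinates $y=(1,0,\dots,0)$. So by~\eqref{pos} the top component of $f_0$ is $\partial_1^kY_0\,\mu$, and it contains the monomial $y_1^e$, where $e\ge2$ is its weight. The operator $Y_0$ acts on $B$ as $\partial/\partial y_1$. Thus for $j=1,2$ the element $Y_0^{e-j}f_0\in J$ has top weight $j$ and contains $y_1^j$. As $N>2$, it is a polynomial in $x_1$ of degree $j$. We conclude that $x_1,x_1^2\in J$.

\smallskip
\emph{Step 4. We have $J=B$.}
Let $B_0=\KK[x_2,\dots,x_{n-1}]$ and $J_0=J\cap B_0$. By~\eqref{prod}, the space $J$ is stable under the operators $f\mapsto\partial_1(x_1f)$ and $f\mapsto\partial_1(x_1^2f)$. On $x_1^jB_0$ the first one is multiplication by $j+1$ and the second one is multiplication by $(j+2)x_1$. Together with the stability under $\partial_1$ this gives $J=\bigoplus_{j\ge0}x_1^jJ_0$.

If $f,g\in J_0$, then $fg=\partial_1(x_1f\cdot g)\in J_0$. Further, the coefficients of $Y_0(f)\in J$ at the powers of $x_1$ lie in $J_0$, so $\partial_if\in J_0$ for $1<i<n$. By Lemma~\ref{transl} the algebra $J_0$ is generated by linear forms.

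Suppose that $J_0\ne B_0$. Then $J$ is annihilated by a nonzero constant field $w=\sum_{1<i<n}c_i\partial_i$. This field commutes with $\partial_1$ and $Y_0$, so
\[
\partial_1^kY_0\bigl(w(h^R)\bigr)=w(f_0)=0 .
\]
Let $i$ be the least index with $c_i\ne0$. The top component of $w(h^R)$ is a nonzero multiple of $\mu/x_i$, and we get a contradiction with~\eqref{pos}.

\smallskip
\emph{Step 5. Conclusion.}
Since $B\partial_n\subseteq A$, we have $Y_0\in A$. Formula~\eqref{one} with $g=x_1$ and $g=x_i$ shows that $A$ contains $H=x_1\partial_1-x_n\partial_n$ and the fields $x_i\partial_1$ for $1<i<n$. The summands of $Y_0$ are eigenvectors of $\ad H$ with distinct eigenvalues, so each of them lies in $A$. Applying powers of $\ad\partial_1$, we get $x_1\partial_i\in A$ and $\partial_i\in A$ for $1<i<n$. Now $A$ contains all constant fields, and hence also $x_n\partial_1=T-v$.

Thus $A$ contains $x_1\partial_i$ and $x_i\partial_1$ for all $i>1$, and these fields generate $\mathfrak{sl}_n$. Moreover, $x_1^j\partial_n\in A$ for all $j$. The homogeneous components of $S_n$ are irreducible $\mathfrak{sl}_n$-modules, so $S_n\subseteq A$.
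\end{proof}

\section{Hamiltonian fields, contact fields and the Weyl algebra}\label{sec4}

Let $\cA_m$ be the Weyl algebra. It has generators $p_i,q_i$, $1\le i\le m$, where $[p_i,q_i]=1$ and all other pairs of generators commute. We regard it as a Lie algebra. The graded algebra associated with the filtration of $\cA_m$ by degree is $\cP_m$, and the commutator induces the Poisson bracket on it.

In the next lemma $[\cdot,\cdot]$ denotes the bracket of either algebra, and $w_1,\dots,w_{2m-2}$ are the generators other than $p_1,q_1$.

\begin{Lemma}\label{genP}
Let $L$ be $\cP_m$ or $\cA_m$. Let a Lie subalgebra $A\subseteq L$ contain $1$, $p_1$, $q_1$, an element $T=p_1^2+\lambda$ with $\deg\lambda\le1$, and an element
\begin{equation}\label{G}
G=p_1+r(q_1)+\sum_jc_jq_1^{e_j}w_j .
\end{equation}
Assume that all $c_j\in\KK$ are nonzero, the $e_j$ are distinct positive integers, and $\deg r\ge e+4$, where $e=\max(0,e_1,\dots,e_{2m-2})$. Then $A=L$.
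\end{Lemma}

\begin{proof}
For $k>e$ we have $(\ad p_1)^kG=r^{(k)}(q_1)$, so $q_1^2,q_1^3\in A$. In both algebras
\[
[[T,q_1^3],q_1^k]=6k\,q_1^{k+1},\qquad [T,q_1^2]\in4q_1p_1+\KK q_1+\KK .
\]
Hence $A$ contains $\KK[q_1]$ and $q_1p_1$. It follows that $\sum c_jq_1^{e_j}w_j\in A$. The summands are eigenvectors of $\ad(q_1p_1)$ with distinct eigenvalues $e_j$, so they lie in $A$. Applying powers of $\ad p_1$, we get $q_1w_j\in A$ and $w_j\in A$. Then $\lambda\in A$ and $p_1^2\in A$. The identities
\[
[p_1^2,q_1w_j]=2p_1w_j,\qquad [p_1w_i,q_1w_j]=w_iw_j+q_1p_1[w_i,w_j]
\]
show that $A$ contains all elements of degree at most two.

So the degree $k$ components of the elements of $A$ of degree at most $k$ form an $\mathfrak{sp}_{2m}$-submodule of $S^k(\KK^{2m})$. This submodule contains $q_1^k$, and $S^k(\KK^{2m})$ is irreducible. Induction on $k$ gives $A=L$.
\end{proof}

Observe that the element $P_1$ from~\eqref{PQ} has the form~\eqref{G}. Indeed,
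\begin{equation}\label{P1}
P_1=p_1+r(q_1)+\sum_{i\ge2}(a_i'p_i-b_i'q_i),\qquad r=-s'+\sum_{i\ge2}(b_i'a_i-a_i'b_i),
\end{equation}
and the exponents $e_j$ are the numbers $N^j-1$ with $1\le j\le2m-2$.

\begin{Theorem}\label{thK}
Let $E\subset\cK_m$ be a finite-dimensional subspace. There is a canonical system $Z,P_i,Q_i$ such that for every non-constant $F\in E$ we have
\[
\Lie(F,P_1)=
\begin{cases}
\cP_m&\text{if }F_z=0,\\
\cP_m\oplus\KK z&\text{if }F_z\text{ is a nonzero constant},\\
\cK_m&\text{otherwise}.
\end{cases}
\]
In particular, the Lie algebra $H_{2m}$ is $1.5$-generated.
\end{Theorem}

\begin{proof}
For any canonical system we have $Z-z\in\cP_m$. So the three cases and the three subalgebras do not depend on the canonical system.

The substitution $q_1\mapsto q_1+p_1^k$ changes $\sum(p_i\,dq_i-q_i\,dp_i)$ by an exact form, and thus extends to a canonical change of coordinates. Taking $k$ large, we may assume that $q_1\notin E+\KK$. Apply Proposition~\ref{formK} and denote the new coordinates by small letters again, except that the pair $(Q_1,-P_1)$ is denoted by $(p_1,q_1)$. This system is canonical, and every non-constant $F\in E$ now has the form
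\begin{equation}\label{leadK}
F=c\,p_1^D+(\text{terms of weight less than }D),\qquad c\ne0,\quad D\ge2 .
\end{equation}

Apply Proposition~\ref{formK} a second time, with $R$ so large that $P_1$ satisfies the conditions on $G$ in Lemma~\ref{genP}. This is possible by~\eqref{P1}. Let $A=\Lie(F,P_1)$. In the new coordinates the top component of $F$ is $c'Q_1^{D'}$ with $c'\ne0$ and $D'\ge1$, and the operator $\ad P_1=\partial_{Q_1}+P_1\partial_Z$ has weight $-1$. Applying its powers $D'$ and $D'-1$ to $F$, we see that $A$ contains $1$ and $Q_1=q_1$.

In the previous coordinates the operator $\ad q_1=-\partial_{p_1}+q_1\partial_z$ has weight $-1$. Applying its powers $D-1$ and $D-2$ to~\eqref{leadK}, we see that $A$ contains $p_1$ and $p_1^2+\lambda$, where $\lambda$ has weight at most one and so lies in $\cP_m$. Lemma~\ref{genP} for $A\cap\cP_m$ gives $\cP_m\subseteq A$. The first two cases are now clear, and the third one is Lemma~\ref{overP}.
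\end{proof}

\begin{Theorem}\label{thA}
Let $E\subset\cA_m$ be a finite-dimensional subspace. There is an automorphism $\varphi$ of the Weyl algebra such that $\Lie(F,\varphi(p_1))=\cA_m$ for every $F\in E\setminus\KK$. In particular, the Lie algebra $\cA_m/\KK$ is $1.5$-generated.
\end{Theorem}

\begin{proof}
Take $N\ge4$ greater than the degrees of all elements of $E$, and take $s$ with $s'=t^{N^{2m-1}}$. The elements~\eqref{PQ} generate the associative algebra $\cA_m$ and satisfy its defining relations. Indeed, for $i\ge2$ we have $[P_1,Q_i]=-a_i'+a_i'=0$ and $[P_1,P_i]=-b_i'+b_i'=0$, and the other relations are evident.

Filter $\cA_m$ by the degree in the new generators. The leading forms of $q_1,q_2,p_2,\dots,q_m,p_m,p_1$ are $Q_1^{N^j}$ with $j=0,\dots,2m-1$. As in Lemma~\ref{nagata}, ordered monomials in the old generators with exponents less than $N$ have distinct powers of $Q_1$ as leading forms. So every nonzero $F\in E$ has leading form $cQ_1^D$, and $D\ge2$ unless $F\in\KK+\KK q_1$. By~\eqref{P1} we have $\deg r=N^{2m-1}\ge N^{2m-2}+3$, so $P_1$ satisfies the conditions on $G$ in Lemma~\ref{genP}.

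We use this construction twice, as in the previous proof. First arrange that $q_1\notin E+\KK$ by an automorphism $q_1\mapsto q_1+p_1^k$. One application, followed by renaming $(Q_1,-P_1)$ as $(p_1,q_1)$, gives every $F\in E\setminus\KK$ a leading form $cp_1^D$ with $D\ge2$. The second application gives an element $P_1$, which is the image of the original $p_1$ under an automorphism. The operators $\ad P_1=\partial_{Q_1}$ and $\ad q_1=-\partial_{p_1}$ lower the respective degrees by one. So $\Lie(F,P_1)$ contains $1$ and $q_1$, and then $p_1$ and $p_1^2+\lambda$ with $\deg\lambda\le1$. Lemma~\ref{genP} completes the proof.
\end{proof}

\section{Consequences}\label{sec5}

The partners constructed above are locally nilpotent. In the general and the contact series this gives a complete description of the elements that have such a partner.

\begin{Corollary}
Let $L$ be $W_n$ with $n\ge2$, or the Lie algebra of polynomial contact fields in dimension $2m+1\ge3$. A field $X\in L$ has a locally nilpotent partner in $L$ if and only if $\Div X$ is not constant.
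\end{Corollary}

\begin{proof}
The Jacobian of the flow of a locally nilpotent field is an invertible polynomial in the coordinates and the time, so it equals $1$. Hence such a field is divergence-free. In both cases the fields of constant divergence form a proper subalgebra of $L$, so the condition is necessary. It is sufficient by Theorems~\ref{thS} and~\ref{thK}, because $\Div X_F=(2m+2)F_z$ and the field $X_{P_1}=\partial_{Q_1}+P_1\partial_Z$ is locally nilpotent.
\end{proof}

Over $\CC$ we obtain a statement on holomorphic automorphisms. A field is called complete if its flow is defined for all complex times.

\begin{Corollary}
Let $X$ be a nonzero complete divergence-free polynomial field on $\CC^n$, $n\ge2$. There is a polynomial conjugate of a one-parameter group of translations that generates, together with the flow of $X$, a dense subgroup of the group of holomorphic automorphisms of $\CC^n$ with Jacobian $1$ in the compact-open topology.
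\end{Corollary}

\begin{proof}
Take $Y$ from Theorem~\ref{thS}. The flow of a complete field from $\Lie(X,Y)=S_n$ is a locally uniform limit of compositions of the flows of $X$ and $Y$; see~\cite[Section~4.8]{Fo}. This applies to all polynomial shears $x\mapsto x+f(x)v$ with $v\in\CC^n$ and $v(f)=0$, and hence to all holomorphic ones. By Anders\'en's theorem~\cite{And} the shears generate a dense subgroup.
\end{proof}

Our arguments rely on the large automorphism group of the affine space. We do not know whether the conclusion depends on it.

\begin{Problem}
Let $H$ be the Lie algebra of Hamiltonian vector fields on a smooth irreducible affine symplectic variety. Is $[H,H]$ always $1.5$-generated?
\end{Problem}

\end{document}
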